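\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Conj}[Teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Que}[Teo]{Question}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\SU}{supp}
\DeclareMathOperator{\inv}{in}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{On Teissier's approximation conjecture for valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier conjectured that a non-Abhyankar rational valuation on a complete local domain is a limit of Abhyankar semivaluations whose semigroups are generated by finite parts of its minimal system of generators. We disprove this conjecture over every algebraically closed field. Using key polynomials, we construct counterexamples of rank one on the power series ring in any number $d\geq 3$ of variables, with any rational rank $r<d$. We also give a counterexample (Theorem \ref{blowups}) which persists after every local blow-up.
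\end{abstract}

\maketitle

\section{Introduction}
A toric approach to local uniformization in arbitrary characteristic was proposed by Teissier in \cite{Te03}. It consists in degenerating a complete local domain to the algebra of the semigroup of a valuation, and then transporting a toric resolution back to the domain. He carried this out for Abhyankar valuations in \cite{Te14}.

For the other valuations the semigroup is not finitely generated, and one has to work with finite parts of it. The model is the ring $k[[x,y]]$. There, a rational valuation of rational rank one is described by an infinite sequence of key polynomials, in the sense of MacLane \cite{Mac}. Each of them defines a plane branch whose semigroup is generated by the values of $x$ and of the earlier key polynomials, and these branches converge to the valuation (see \cite{Spi} and \cite{Te03}). Teissier conjectured that the same picture holds in every dimension.

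To state the conjecture we fix some terminology. A \textbf{semivaluation} $v$ on a ring $R$ is a valuation on the quotient of $R$ by a prime ideal $\SU(v)$, whose elements are given the value $\infty$. Its \textbf{semigroup} is $\Gamma_v:=v(R\setminus\SU(v))$. Assume that $(R,\m,k)$ is noetherian and local. Then $v$ is \textbf{centered} at $R$ if it is non-negative on $R$ and positive on $\m$. In this case its residue field $k_v$ satisfies Abhyankar's inequality \cite{Abh}
\begin{equation}\label{abh}
\operatorname{rat.rk}(v)+\operatorname{tr.deg}(k_v/k)\leq\dim R/\SU(v).
\end{equation}
We call $v$ \textbf{Abhyankar} if equality holds, and \textbf{rational} if $k_v=k$. The \textbf{minimal generators} of $\Gamma_v$ are its non-zero elements which are not sums of two non-zero elements. They generate $\Gamma_v$ and belong to every generating set. Whenever we compare $v$ with a valuation $\nu$, the values of $v$ are taken in an ordered group containing those of $\nu$.

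\begin{Conj}[Teissier, Section 1 of \cite{Te23}]\label{conj}
Let $R$ be a complete equicharacteristic noetherian local domain with algebraically closed residue field. Let $\nu$ be a rational valuation centered at $R$, of rational rank $r<\dim R$, and let $(\gamma_i)_{i\in I}$ be the minimal generators of $\Gamma_\nu$. Then $I$ is the union of a nested system of finite sets $B_\alpha$ for which there are semivaluations $\nu_\alpha$ on $R$ with the following properties.
\begin{description}
\item[(T1)] $\dim R/\SU(\nu_\alpha)=r$ and $\nu_\alpha$ is Abhyankar.
\item[(T2)] $\Gamma_{\nu_\alpha}$ is generated by $(\gamma_i)_{i\in B_\alpha}$.
\item[(T3)] For each $f\in R$, we have $\nu_\alpha(f)=\nu(f)$ when $B_\alpha$ is large enough.
\end{description}
\end{Conj}

The conjecture goes on to predict that toric uniformizations of $\nu_\alpha$ uniformize $\nu$ when $B_\alpha$ is large. It would therefore give local uniformization of $\nu$ in every characteristic. Our main result shows that the semivaluations $\nu_\alpha$ need not exist.

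\begin{Teo}\label{main}
Let $k$ be an algebraically closed field. Assume that
\begin{description}
\item[(i)] $R$ is a power series ring over $k$ in $d\geq3$ variables and $1\leq r<d$; or
\item[(ii)] $R=k[[x,y,z]]/\big((y^2-xz)^2-x^5\big)$ and $r=1$.
\end{description}
Then there exist a rational valuation $\nu$ centered at $R$, of rank one and rational rank $r$, and a finite set $F\subseteq R$ with the following property. If $v$ is a semivaluation on $R$ with $\dim R/\SU(v)=r$ and $v=\nu$ on $F$, then $\Gamma_v$ is not generated by finitely many minimal generators of $\Gamma_\nu$.
\end{Teo}

Thus Conjecture \ref{conj} is false in every characteristic, for every dimension and positive rational rank that it allows. It already fails for a $\Q$-valued valuation on $k[[x,y,z]]$, the first regular case after the plane.

Two ways of weakening the conjecture suggest themselves. One may ask in \textbf{(T2)} only for a finitely generated semigroup. One may also modify $R$ first, as is necessary for Abhyankar valuations in \cite{Te14}. By a \textbf{local blow-up} of $R$ along $\nu$ we mean the localization, at the center of $\nu$, of a finitely generated $R$-subalgebra of the valuation ring of $\nu$. The conjecture remains false if both changes are made.

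\begin{Teo}\label{blowups}
Let $k$ be an algebraically closed field and $R=k[[x,y,s,t]]$. There exists a rational valuation $\nu$ centered at $R$, of rank two and rational rank three, with the following property. For every local blow-up $R'$ of $R$ along $\nu$ there is a finite set $F\subseteq R'$ such that no semivaluation $v$ centered at the completion $\widehat{R'}$, with $v=\nu$ on $F$, has a finitely generated semigroup.
\end{Teo}

These theorems do not contradict local uniformization. They concern the condition on the semigroups, and without that condition every finite set of values can be matched (Proposition \ref{positive}).

The valuations in Theorem \ref{main} are built with the criterion of Novacoski \cite{Nov}. It says that a map defined by $q$-expansions is a valuation as soon as the carry, in a product of two coefficients, has a value greater than that of the product. Any positive margin is enough. We use this freedom to build infinitely many key polynomials on the cone $y^2=xz$ whose margins have a small sum. They can then be lifted from the cone to the ambient space without changing their values. All of them have odd degree, whereas the congruence $y^2-xz\equiv y^2\pmod x$ forces an even degree on any finite truncation.

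Several earlier works show that semigroups behave worse than in the plane. Cutkosky and Teissier \cite{CT} studied valuations of higher rank, Cutkosky and Vinh \cite{CV} singular surfaces (the quadric cone among them), and Kashcheyeva \cite{Kas} valuations in three variables. Cutkosky \cite{Cut19} disproved a different conjecture, from \cite{HOST}, on the preservation of the semigroup under completion. Theorem \ref{blowups} uses his idea that the splitting of a valuation in a finite extension obstructs finite generation \cite{Cut17}. It also uses a series whose coefficients generate an infinite algebraic extension, as in Section 1.1 of \cite{HOST}. We know of no earlier counterexample to Conjecture \ref{conj}.

Section \ref{keypol} contains the facts about key polynomials that we need. The valuations of Theorem \ref{main} are constructed in Section \ref{cone}, and the theorem is proved in Section \ref{proofmain}. Section \ref{proofblowups} contains the proof of Theorem \ref{blowups}. In Section \ref{values} we prove what remains true of the conjecture.

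\section{Key polynomials}\label{keypol}
Let $K$ be a field, $w$ an indeterminate, and $K[w]_n$ the set of polynomials of degree smaller than $n$. For a valuation $\mu$ on $K[w]$, we write $\gr_\mu$ for its graded algebra and $\inv(f)$ for the initial form of $f$. We use Theorem 1.1 of \cite{Nov} in the following form.

\begin{Teo}[Theorem 1.1 of \cite{Nov}]\label{criterion}
Let $\mu$ be a real valuation on $K[w]$, $q$ a polynomial of degree $n\geq 1$ and $\gamma\in\R$. Assume that for all non-zero $f,g\in K[w]_n$, writing $fg=aq+c$ with $c\in K[w]_n$, we have
\begin{equation}\label{carry}
\mu(c)=\mu(fg)<\mu(a)+\gamma.
\end{equation}
Then $\mu'\left(\sum f_iq^i\right):=\min\{\mu(f_i)+i\gamma\}$, where $f_i\in K[w]_n$, defines a valuation on $K[w]$.
\end{Teo}

\begin{Obs}\label{graded}
Let $G\subseteq\gr_{\mu'}$ be the additive group generated by the initial forms of elements of $K[w]_n$. By \eqref{carry} we have $\inv(f)\inv(g)=\inv(c)$, so $G$ is a subring. By the definition of $\mu'$, the powers of $\inv(q)$ form a basis of $\gr_{\mu'}$ over $G$. Hence $\gr_{\mu'}$ is a polynomial ring in $\inv(q)$ over the domain $G$ (compare Proposition 4.2 and Remark 4.3 of \cite{Nov}).
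\end{Obs}

\begin{Def}
Let $\nu_0$ be a real valuation on $K$. A \textbf{chain} in $w$ is a sequence
\[
Q_1=w,\qquad Q_{j+1}=Q_j^{n_j}-a_j\qquad(n_j\geq2,\ a_j\in K^\times)
\]
such that the numbers $\beta_j:=\nu_0(a_j)/n_j$ satisfy the following conditions.
\begin{description}
\item[(C1)] $\beta_j$ has order $n_j$ modulo $\nu_0(K^\times)+\Z\beta_1+\ldots+\Z\beta_{j-1}$.
\item[(C2)] $\beta_{j+1}>n_j\beta_j$.
\end{description}
The integers $n_j$ are the \textbf{indices} of the chain.
\end{Def}

The degree of $Q_j$ is $N_j:=n_1\cdots n_{j-1}$. Every $m\in\N=\{0,1,\ldots\}$ is uniquely a sum $\sum e_jN_j$ with $0\leq e_j<n_j$, and we set
\[
Q^{(m)}:=\prod_j Q_j^{e_j}\quad\mbox{and}\quad\omega_m:=\sum_j e_j\beta_j.
\]
Since $Q^{(m)}$ is monic of degree $m$, these polynomials form a basis of $K[w]$. By \textbf{(C1)}, the numbers $\omega_m$ are pairwise distinct modulo $\nu_0(K^\times)$. The next result is a special case of MacLane's construction.

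\begin{Prop}\label{chain}
The map $\nu\left(\sum c_mQ^{(m)}\right):=\min\{\nu_0(c_m)+\omega_m\}$ is a valuation on $K[w]$.
\end{Prop}
\begin{proof}
Set $\nu_j\left(\sum f_iQ_j^i\right):=\min\{\nu(f_i)+i\beta_j\}$, where $f_i\in K[w]_{N_j}$. Then $\nu_j=\nu$ on $K[w]_{N_{j+1}}$. It is therefore enough to prove that each $\nu_j$ is a valuation. We show by induction that this holds and that $\gr_{\nu_j}$ is a polynomial ring $G[T]$ as in Remark \ref{graded}, with $T=\inv(Q_j)$. This is clear for the monomial valuation $\nu_1$.

Assume it for $\nu_j$. By \textbf{(C1)}, the non-zero terms in the $Q_j$-expansion of a non-zero element of $K[w]_{N_{j+1}}$ have distinct values. Hence its initial form is a monomial in $T$. On the other hand, no non-zero multiple of $\inv(Q_{j+1})=T^{n_j}-\inv(a_j)$ is a monomial.

Take non-zero $f,g\in K[w]_{N_{j+1}}$ and write $fg=aQ_{j+1}+c$ with $c\in K[w]_{N_{j+1}}$. If $\nu_j(aQ_{j+1})<\nu_j(fg)$, then $\inv(aQ_{j+1})=-\inv(c)$. If $\nu_j(c)>\nu_j(fg)$, then $\inv(aQ_{j+1})=\inv(f)\inv(g)$. Both equalities are impossible, so
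\[
\nu_j(c)=\nu_j(fg)\leq\nu_j(a)+n_j\beta_j.
\]
By \textbf{(C2)}, condition \eqref{carry} holds for $\mu=\nu_j$, $q=Q_{j+1}$ and $\gamma=\beta_{j+1}$. Since $\mu'=\nu_{j+1}$, Theorem \ref{criterion} and Remark \ref{graded} finish the induction.
\end{proof}

\section{Valuations close to a quadric cone}\label{cone}
Fix $d\geq3$ and $1\leq r<d$. Let $R=k[[x,y,z,w_2,\ldots,w_{d-2}]]$, with maximal ideal $\m$, and set
\[
w_1=u:=y^2-xz,\qquad Y:=y/x,\qquad Z:=z/x=Y^2-u/x^2.
\]
The field generated by the variables is $k(x,Y,w_1,\ldots,w_{d-2})$. We start from the $x$-adic valuation on $k(x)$, with $\nu(x)=1$, and adjoin the other generators one at a time.

Choose distinct odd primes $n_1,n_2,\ldots$, leaving infinitely many primes unused, such that
\begin{equation}\label{small}
\sum_{j\geq1}\frac1{n_j}<\frac14.
\end{equation}
Set $c_0=0$ and $c_j=n_jc_{j-1}+1$. We extend $\nu$ to $k(x,Y)$ by means of the chain
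\begin{equation}\label{Ychain}
Q_1=Y,\qquad Q_{j+1}=Q_j^{n_j}-x^{c_j},\qquad \nu(Q_{j})=\beta_{j}=c_{j-1}+\frac1{n_{j}}.
\end{equation}
In this section the symbols $N_j$, $Q^{(m)}$ and $\omega_m$ refer to this chain.

For $1\leq i<r$ we take the monomial extension with $\nu(w_i)=\theta_i$. Here the $\theta_i$ are real numbers greater than $5/2$ such that $1,\theta_1,\ldots,\theta_{r-1}$ are linearly independent over $\Q$.

For $r\leq i\leq d-2$ we use a chain in $w_i$ in which each $a_j$ is a positive power of $x$. The indices are odd primes, and no prime is used twice in the whole construction. The exponent of $a_j$ is taken prime to the corresponding index, which gives \textbf{(C1)}, and large enough for \textbf{(C2)}. We make one exception. If $r=1$, then the chain in $w_1=u$ begins with the index $2$ and with $a_1=x^5$, and its second exponent is chosen so large that
\begin{equation}\label{jump}
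\theta:=\nu(u)=\frac52\quad\mbox{and}\quad\nu(u^2-x^5)>4\theta.
\end{equation}

In all cases $\nu(u)\geq 5/2$. Hence $\nu(Z)=2\beta_1$, and all the variables have positive value. Therefore $\nu$ extends by continuity to a real semivaluation centered at $R$, which we also denote by $\nu$. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator.

\begin{Prop}\label{semigroup}
The map $\nu$ is a rational valuation on $R$, with support $(0)$, of rank one and rational rank $r$. The minimal generators of $\Gamma_\nu$ belong to
\[
\Z_{(2)}\cup\{\theta\}\ \mbox{ if }r=1,\qquad \Z_{(2)}\cup\{\theta_1,\ldots,\theta_{r-1}\}\ \mbox{ if }r\geq2.
\]
\end{Prop}

The proof rests on the next lemma, which is where \eqref{small} is used.

\begin{Lema}\label{lift}
For every $m\in\N$ there exists $E_m\in k[x,y,z]\cap\m^{\lceil m/2\rceil}$ such that
\begin{description}
\item[(i)] $\nu(E_m)=\lceil m/2\rceil+\omega_m$; and
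\item[(ii)] modulo $x$, we have $E_m\equiv z^{m/2}$ if $m$ is even and $E_m\equiv yz^{(m-1)/2}$ if $m$ is odd.
\end{description}
\end{Lema}
\begin{proof}
Let $L_e$ be the set of polynomials in $Y$ and $Z$, with coefficients in $k[x]$, of total degree at most $e$. Then $x^eL_e\subseteq k[x,y,z]\cap\m^e$. Set $Q_0:=1$, $\beta_0:=0$ and $N_0:=1$. All the $N_j$ are odd, so $e_{il}:=(N_i+N_l)/2$ is an integer.

We define elements $H_{il}=H_{li}\in L_{e_{il}}$, for $i,l\geq0$, by $H_{00}=1$, $H_{01}=Y$, $H_{11}=Z$ and
\begin{equation}\label{recursion}
H_{i,j+1}=H_{ij}H_{jj}^{(n_j-1)/2}-x^{c_j}H_{i0}.
\end{equation}
For each $j\geq1$, this formula is applied first for $0\leq i\leq j$ and then for $i=j+1$. By induction, modulo $xL_{e_{il}}$ we have
\begin{equation}\label{modx}
H_{il}\equiv Z^{e_{il}}\ \mbox{ if }i,l\geq1,\qquad H_{il}\equiv YZ^{e_{il}-1}\ \mbox{ if }i=0<l.
\end{equation}

For $\rho>0$, write $f\sim_\rho g$ if $\nu(f/g-1)\geq\rho$. This relation is compatible with products and implies $\nu(f)=\nu(g)$. Set $\rho_j:=1/2-2\sum_{l=1}^j1/n_l$, which is positive by \eqref{small}. We claim that
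\begin{equation}\label{precision}
H_{il}\sim_{\rho_j}Q_iQ_l\quad\mbox{for }0\leq i,l\leq j.
\end{equation}
For $j=1$ this follows from $\nu(Z/Y^2-1)=\nu(u)-2-2/n_1\geq\rho_1$.

Suppose that $H_{ij}$, $H_{jj}$ and $H_{i0}$ are related by $\sim_\rho$ to $Q_iQ_j$, $Q_j^2$ and $Q_i$, for some $\rho>1/n_{j+1}$. Then the two terms on the right of \eqref{recursion} are related by $\sim_\rho$ to $Q_iQ_j^{n_j}$ and $x^{c_j}Q_i$. These two products have value $\beta_i+c_j$, and their difference $Q_iQ_{j+1}$ has value $\beta_i+c_j+1/n_{j+1}$. Hence
\[
H_{i,j+1}\sim_{\rho-1/n_{j+1}}Q_iQ_{j+1}.
\]
We use this with $\rho=\rho_j$ for $i\leq j$, and then with $\rho=\rho_j-1/n_{j+1}$ for $i=j+1$. This gives \eqref{precision} for $j+1$ and proves the claim.

The number of factors of $Q^{(m)}$ has the parity of $m$, because each factor has odd degree. If $m$ is odd, we append the factor $Q_0$. We group the factors in pairs $Q_iQ_l$ and define $E_m$ as the product of the corresponding elements $x^{e_{il}}H_{il}$. The exponents $e_{il}$ add up to $\lceil m/2\rceil$. Now \textbf{(i)} follows from \eqref{precision} and \textbf{(ii)} from \eqref{modx}.
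\end{proof}

\begin{Exa}
If $n_1=5$, then $x$, $y$ and $z$ have values $1$, $6/5$ and $7/5$. The first lifts that involve $Q_2$ are $E_5=yz^2-x^4$ and $E_6=z^3-x^3y$. Their values are $4+1/n_2$ and $21/5+1/n_2$.
\end{Exa}

\begin{proof}[Proof of Proposition \ref{semigroup}]
For $i<r$ set $W_i^{(m)}:=w_i^m$. For $i\geq r$ let $W_i^{(m)}$ be the basis element of degree $m$ given by the chain in $w_i$. In both cases $W_i^{(m)}\in k[x,w_i]$ and $W_i^{(m)}\equiv w_i^m\pmod x$. The exponents of $x$ in a chain increase strictly, so by induction its $(j+1)$-th member lies in $\m^j$. Hence $W_i^{(m)}$ tends to zero in $R$ as $m$ grows.

Consider the family of all products
\[
b=E_mW_1^{(m_1)}\cdots W_{d-2}^{(m_{d-2})}.
\]
It tends to zero in $R$. Since $w_1\equiv y^2\pmod x$, Lemma \ref{lift} \textbf{(ii)} shows that its reduction modulo $x$ runs exactly once through the monomials in $y,z,w_2,\ldots,w_{d-2}$. Therefore every $f\in R$ is a convergent sum
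\[
f=\sum_{a,b}\lambda_{a,b}\,x^ab\quad\mbox{with }\lambda_{a,b}\in k.
\]
By Lemma \ref{lift} \textbf{(i)}, condition \textbf{(C1)} and the independence of the $\theta_i$, the values $\nu(b)$ are pairwise distinct modulo $\Z$. So the values $\nu(x^ab)$ are pairwise distinct, and they tend to infinity. It follows that $\nu(f)$ is the smallest value of a non-zero term of the sum.

In particular $\SU(\nu)=(0)$. Two elements with the same value are proportional over $k$ up to an element of greater value, so $\nu$ is rational. The assertions about the ranks are clear. Finally, $\Gamma_\nu$ is generated by $1$, the numbers $\nu(E_m)$, the numbers $\theta_i$ for $i<r$, and the values of the members of the chains in $w_r,\ldots,w_{d-2}$. Apart from the $\theta_i$, and from $\theta$ when $r=1$, all of them lie in $\Z_{(2)}$.
\end{proof}

\begin{Obs}\label{surface}
Proposition \ref{semigroup} also holds, with $r=1$, for the ring $R=k[[x,y,z]]/(u^2-x^5)$. Instead of using a chain in $u$, we extend $\nu$ from $k(x,Y)$ to $k(x,Y)(\sqrt{x^5})$ and send $u$ to $\sqrt{x^5}$. Lemma \ref{lift} is unchanged. The elements $E_m$ and $uE_m$ reduce modulo $x$ to the non-zero monomials of $k[[y,z]]/(y^4)$, and their values are distinct modulo $\Z$. The proof above applies to this family. It shows in particular that $R$ is a domain. Condition \eqref{jump} holds because $u^2-x^5=0$.
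\end{Obs}

\section{Proof of Theorem \ref{main}}\label{proofmain}
If two endomorphisms of a finite dimensional vector space satisfy $A^2=0$ and $AB+BA=1$, then the dimension is even. For the case $r=1$ we need a version of this fact in which the equations hold only approximately.

Let $V$ be a $k$-vector space with basis $e_1,\ldots,e_n$, and let $\sigma_1,\ldots,\sigma_n$ be real numbers. Set $\overline v\left(\sum\lambda_ie_i\right):=\min\{\sigma_i\mid\lambda_i\neq0\}$. The \textbf{order} of an endomorphism $T$ of $V$ is
\[
o(T):=\min_{\xi\neq0}\{\overline v(T\xi)-\overline v(\xi)\}\in\R\cup\{\infty\}.
\]
We have $o(TT')\geq o(T)+o(T')$ and $o(T+T')\geq\min\{o(T),o(T')\}$. Since $\overline v$ takes finitely many values, an endomorphism of positive order is nilpotent.

\begin{Lema}\label{parity}
Let $\theta>0$ and let $A,B$ be endomorphisms of $V$ such that
\[
o(A)\geq0,\qquad o(B)\geq-\theta,\qquad o(A^2)>2\theta,\qquad o(1-AB-BA)>\theta.
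\]
Then $n$ is even.
\end{Lema}
\begin{proof}
Set $P=AB$, $P'=BA$ and $N=1-P-P'$. The endomorphisms
\[
P-P^2=ANB+A^2B^2\quad\mbox{and}\quad P'-P'^2=BNA+B^2A^2
\]
have positive order, so they are nilpotent. Hence the eigenvalues of $P$ and $P'$ belong to $\{0,1\}$. Let $V=V_0\oplus V_1=V_0'\oplus V_1'$ be the corresponding decompositions into generalized eigenspaces. Since $AB$ and $BA$ have the same characteristic polynomial, $\dim V_i=\dim V_i'$.

In $k[[X]]$, the variable $X$ is a power series in $X-X^2$ without constant term. Therefore the restriction of $P$ to $V_0$ is a polynomial in $P-P^2$ without constant term, and so is the restriction of $1-P$ to $V_1$. Thus $P$ strictly increases the value of every non-zero vector of $V_0$, and $1-P$ does the same on $V_1$. The analogous statements hold for $P'$, and $N$ has positive order. For every $\xi\in V$ we have
\[
\xi=P\xi+P'\xi+N\xi=(1-P)\xi+(1-P')\xi-N\xi.
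\]
The first expression shows that $V_0\cap V_0'=0$, and the second that $V_1\cap V_1'=0$. Hence $\dim V_0\leq n/2$ and $\dim V_1\leq n/2$. These dimensions add up to $n$, so both equal $n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the valuation of Proposition \ref{semigroup} in case \textbf{(i)}, and that of Remark \ref{surface} in case \textbf{(ii)}. Let $F$ consist of the variables, $u$ and $u^2-x^5$.

Suppose that $v=\nu$ on $F$, that $O:=R/\SU(v)$ has dimension $r$, and that $\Gamma_v$ is generated by finitely many minimal generators of $\Gamma_\nu$. Then $v$ is centered at $R$ and has rational rank $r$. Since $k$ is algebraically closed, \eqref{abh} shows that $v$ is rational.

The semigroup $\Sigma:=\Gamma_v\cap\Z_{(2)}$ contains $1$ and lies in a finitely generated group. Hence it generates the group $\frac1n\Z$ for some \emph{odd} integer $n$. Its image in the finite group $\frac1n\Z/\Z$ is a subgroup, so it meets every class. Let $\sigma_1,\ldots,\sigma_n$ be the smallest elements of $\Sigma$ in these classes, so that $\Sigma=\bigsqcup_i(\sigma_i+\N)$. Choose $e_i\in O$ with $v(e_i)=\sigma_i$. We will show that $n$ is even.

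Assume first that $r\geq2$. By Proposition \ref{semigroup},
\[
\Gamma_v=\Sigma\oplus\N\theta_1\oplus\ldots\oplus\N\theta_{r-1}.
\]
Thus each element of $\Gamma_v$ is the value of exactly one product of some $e_i$ by a monomial in $x,w_1,\ldots,w_{r-1}$. Since $v$ is rational, we can raise the value of any non-zero $f\in O$ by subtracting a scalar multiple of such a product. Only finitely many elements of $\Gamma_v$ lie below a given bound. So repeating this step writes $f$ as a linear combination of the $e_i$ over $k[[x,w_1,\ldots,w_{r-1}]]$. The value of such a combination is the smallest value of its terms. Hence $e_1,\ldots,e_n$ is a basis of $O$ over this ring.

It follows that $M:=O/(x,w_2,\ldots,w_{r-1})$ is a free $k[[u]]$-module of rank $n$. On $M$ we have $y^2=u$. Therefore $M\otimes_{k[[u]]} k((u))$ is a vector space over the quadratic extension $k((u))(\sqrt u)$ of $k((u))$. So $n$ is even, a contradiction.

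Assume now that $r=1$. Since $2\theta\in\N\subseteq\Sigma$, Proposition \ref{semigroup} gives
\[
\Gamma_v=\Sigma\sqcup(\theta+\Sigma).
\]
As before, $e_1,\ldots,e_n,ue_1,\ldots,ue_n$ is a basis of $O$ over $k[[x]]$, and the value of an element is the smallest value of its terms. Let $V\subseteq O/xO$ be the $k$-span of the classes of the $e_i$, with the function $\overline v$ defined by the $\sigma_i$. Then $O/xO=V\oplus uV$, and multiplication by $u$ is injective on $V$. We extend $\overline v$ by
\[
\overline v(\xi+u\eta):=\min\{\overline v(\xi),\theta+\overline v(\eta)\}\quad\mbox{for }\xi,\eta\in V.
\]
This is the greatest value of a representative of the class $\xi+u\eta$. Hence multiplication by an element $g\in O$ raises $\overline v$ by at least $v(g)$.

Define endomorphisms $A,B,C,D$ of $V$ by
\[
y\xi=A\xi+uB\xi\quad\mbox{and}\quad u^2\xi=C\xi+uD\xi.
\]
On $O/xO$ the element $u^2$ acts as $u^2-x^5$. By \eqref{jump} we obtain
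\[
o(A)\geq0,\qquad o(B)\geq-\theta,\qquad o(C)>4\theta,\qquad o(D)>3\theta.
\]
Since $y^2=u$ on $O/xO$, for $\xi\in V$ we have
\[
u\xi=y^2\xi=(A^2+CB^2)\xi+u(BA+AB+DB^2)\xi.
\]
Hence $A^2=-CB^2$ has order greater than $2\theta$, and $1-AB-BA=DB^2$ has order greater than $\theta$. By Lemma \ref{parity}, $n$ is even, which is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{blowups}}\label{proofblowups}
In this section and the next we use the following form of Perron's algorithm.

\begin{Lema}[\cite{Ell}]\label{perron}
Given finitely many positive elements of a finitely generated ordered abelian group, there is a basis of the group, consisting of positive elements, in which they all have non-negative coordinates.
\end{Lema}

Set $A=k[[x,y]]$, let $E$ be its fraction field, and let $\Delta=\Z+\Z\sqrt2$. Give the monomial $x^iy^j$ the value $i+j\sqrt2$. Let $\Omega\supseteq E$ be the field of series in these monomials with well-ordered support, and let $\overline\nu$ be its valuation. It has value group $\Delta$ and residue field $k$.

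For $n\geq2$ choose coprime positive integers $a_n,b_n$ such that $a_n/b_n$ tends to $\sqrt2$ from below. Then $\tau_n:=y^{b_n}/x^{a_n}$ has positive value. Let $\zeta_n\in\tau_nk[[\tau_n]]$ be the solution of
\[
\zeta_n^n+\zeta_n=\tau_n.
\]
We have $\overline\nu(\zeta_n)=\overline\nu(\tau_n)$. The polynomial $X^n+X-\tau_n$ is separable and irreducible over $k(\tau_n)$. It is also irreducible over $E$, because $k(\tau_n)$ is the residue field of the weighted order valuation on $E$ that gives $x$ and $y$ the weights $b_n$ and $a_n$. Hence $E_\infty:=E(\zeta_2,\zeta_3,\ldots)$ is an infinite algebraic extension of $E$.

Consider the continuous homomorphism of $A[[s]]$-algebras
\begin{equation}\label{embedding}
R=A[[s,t]]\longrightarrow E_\infty[[s]],\qquad t\longmapsto\sum_{n\geq2}\zeta_ns^n.
\end{equation}

\begin{Lema}\label{residues}
The map \eqref{embedding} is injective. For every $n\geq2$ there exist $f,g\in R$ such that $g/f\in\zeta_n+sE_\infty[[s]]$.
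\end{Lema}
\begin{proof}
Let $t_0$ be the image of $t$, and let $L$ be the closure of $E(s,t_0)$ in $E_\infty((s))$. Assume that $\zeta_i\in L$ for $2\leq i<n$. Then $\zeta_n$ is the residue of the element $\left(t_0-\sum_{i<n}\zeta_is^i\right)/s^n$ of $L$. By Hensel's lemma, $X^n+X-\tau_n$ has a root in $L$ with residue $\zeta_n$, and this root can only be $\zeta_n$. So all the $\zeta_n$ belong to $L$, and we can approximate them by quotients of elements of $A[s,t_0]$.

If \eqref{embedding} were not injective, the Weierstrass preparation theorem in $E[[s,t]]$ would make $t_0$ algebraic over $E((s))$. Then $L$ would be finite over $E((s))$. This is impossible, since its residue field is $E_\infty$.
\end{proof}

We define $\nu(cs^i+\ldots):=(i,\overline\nu(c))$ for $c\neq0$, with values in $\Z\times\Delta$ ordered lexicographically, and identify $\Delta$ with $\{0\}\times\Delta$. This gives a rational valuation centered at $R$, of rank two and rational rank three. We say that a value is \textbf{large} if it exceeds every element of $\Delta$.

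\begin{Lema}\label{bound}
Let $R'$ be a local blow-up of $R$ along $\nu$. There exist a finite set $F_0\subseteq R'$, containing $x$ and $y$, and positive elements $\delta_1,\delta_2\in\Delta$ with the following property. If $v$ is a semivaluation centered at $\widehat{R'}$ and $v=\nu$ on $F_0$, then
\[
\Gamma_v\cap\Delta\subseteq\N\delta_1+\N\delta_2.
\]
\end{Lema}
\begin{proof}
We have $R'\subseteq E_\infty[[s]]$. Let $\pi:R'\to E_\infty$ be the reduction modulo $s$, and let $P$ be its kernel. The ring $\pi(R')$ is a localization of a finitely generated $A$-algebra, so its fraction field $E'$ is finite over $E$.

Consider the subrings $k[[x_1,y_1]]\subseteq\Omega$, where $x_1,y_1$ are monomials whose values are positive and form a basis of $\Delta$. By Lemma \ref{perron} they form a directed system, whose union contains $A$ and all the $\zeta_n$. The monomials occurring in a non-zero power series generate a finitely generated ideal. So, again by Lemma \ref{perron}, the series is a monomial times a unit in a larger ring of the system. The union is therefore the valuation ring of $\overline\nu$ on a field containing $E_\infty$. Hence one ring $k[[x_1,y_1]]$ contains $\pi(R')$. With $\delta_1=\overline\nu(x_1)$ and $\delta_2=\overline\nu(y_1)$ we get
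\begin{equation}\label{incone}
\nu(R'\setminus P)\subseteq\N\delta_1+\N\delta_2.
\end{equation}

The valuation $\overline\nu|_E$ has finitely many extensions to $E'$, and their valuation rings are pairwise incomparable. For each extension other than $\overline\nu|_{E'}$, choose $h,h'\in R'\setminus P$ such that $\pi(h)/\pi(h')$ has negative value for that extension and non-negative value for $\overline\nu$. Let $F_0$ consist of these elements, of $x$ and $y$, and of generators of $P$ and of the maximal ideal $\m'$ of $R'$.

Assume that $v=\nu$ on $F_0$. Since $v(x)=1$ and $v(y)=\sqrt2$, we have $v=\overline\nu$ on $A$. The elements of $R'$ with large $v$-value form a prime ideal which contains $P$ and meets $A$ in $(0)$. Since $\pi(R')$ is algebraic over $A$, this ideal equals $P$. Thus $v$ induces a valuation on $E'$ that extends $\overline\nu|_E$. By the choice of $F_0$, it has the same valuation ring as $\overline\nu|_{E'}$. The two agree on the monomials, which represent all the values, so they are equal. Hence $v=\nu$ on $R'\setminus P$.

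Finally, take $h\in\widehat{R'}$ with $v(h)\in\Delta$. For $N$ large, every element of $\m'^N\widehat{R'}$ has value greater than $v(h)$. Hence $v(h)=v(h_0)$ for some $h_0\in R'\setminus P$, and we conclude by \eqref{incone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowups}]
Take $F_0$, $\delta_1$ and $\delta_2$ as in Lemma \ref{bound}. Identify $\Delta$ with $\Z^2\subseteq\R^2$ by means of the basis $1,\sqrt2$. The linear form $(i,j)\mapsto i+j\sqrt2$ is positive at $\delta_1$ and $\delta_2$. So the closed cone that they span does not contain $(-\sqrt2,1)$. The vectors
\[
\rho_n:=\overline\nu(x^{a_n}\tau_n^n)=\big((1-n)a_n,nb_n\big)
\]
satisfy $\rho_n/(nb_n)\to(-\sqrt2,1)$. We fix $n$ such that $\rho_n$ lies outside that cone, and we drop the index from $a_n$, $b_n$, $\tau_n$ and $\rho_n$.

Take $f$ and $g$ as in Lemma \ref{residues} and set $\xi=g/f$. Let $F$ consist of $F_0$, $f$, $g$ and
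\[
x^af^n(\xi^n+\xi-\tau)=x^a(g^n+gf^{n-1})-y^bf^n.
\]
Let $v$ be centered at $\widehat{R'}$ with $v=\nu$ on $F$. In the fraction field of $\widehat{R'}/\SU(v)$ we have $v(\xi)=v(\tau)>0$, and $v(\xi^n+\xi-\tau)$ is large.

For $m\geq1$, division in $k[\tau][X]$ gives
\[
X^{nm}=(X^n+X-\tau)\,q(\tau,X)+\sum_{i<n}p_i(\tau)X^i.
\]
Giving $X$ the weight $1$ and $\tau$ the weight $n$, we see that $\deg p_i\leq m$. Therefore
\[
h_m:=x^{am}\sum_{i<n}p_i(\tau)g^if^{n-1-i}
=x^{am}f^{n-1}\big(\xi^{nm}-(\xi^n+\xi-\tau)\,q(\tau,\xi)\big)
\]
belongs to $R$, and $v(h_m)=(n-1)v(f)+m\rho$.

Suppose that $\Gamma_v$ is finitely generated. Then it spans a polyhedral cone in a finite dimensional $\Q$-vector space. This cone contains $(n-1)v(f)+m\rho$ for every $m\geq1$, so it contains $\rho$. Hence a positive multiple of $\rho$ belongs to $\Gamma_v\cap\Delta$. By the choice of $n$, this contradicts Lemma \ref{bound}.
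\end{proof}

\section{Values vs semigroups}\label{values}
We now show that \textbf{(T1)} can always be achieved together with equality of values on a given finite set. For function fields, results of this type are due to Kuhlmann \cite{Kuh}. For complete local domains we deduce one from the valuative form of Gabber's weak local uniformization theorem.

\begin{Teo}[Gabber, Expos\'es II and VII of \cite{ILO}]\label{gabber}
Let $\nu$ be a valuation centered at a quasi-excellent local domain $R$, and let $f\in R$ be non-zero. Then some extension of $\nu$ to a finite extension of the fraction field is centered at a regular local subring $T\supseteq R$, essentially of finite type over $R$, in which $f$ is a unit times a monomial in a regular system of parameters.
\end{Teo}

\begin{Prop}\label{positive}
Let $R$, $\nu$ and $r$ be as in Conjecture \ref{conj}. For every finite set $F\subseteq R$ there exists a rational Abhyankar semivaluation $v$ centered at $R$ such that $\dim R/\SU(v)=r$ and $v=\nu$ on $F$.
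\end{Prop}
\begin{proof}
We may assume that $0\notin F$ and that $\nu(F)$ generates a group of rational rank $r$. Let $k\subseteq R$ be a coefficient field. Apply Theorem \ref{gabber} to the product of the elements of $F$, and let $t_1,\ldots,t_e$ be the resulting parameters of $T$. Each element of $F$ is a unit times a monomial in them. The residue field of $T$ is algebraic over $k$, so $\widehat T=k[[t_1,\ldots,t_e]]$.

The values $\nu(t_i)$ generate a free abelian group on $r$ generators. By Lemma \ref{perron} it has a basis $\delta_1,\ldots,\delta_r$ of positive elements such that $\nu(t_i)=\sum_jm_{ij}\delta_j$ with $m_{ij}\in\N$. Map $\widehat T$ to $k[[s_1,\ldots,s_r]]$ by $t_i\mapsto\prod_js_j^{m_{ij}}$. Let $v$ be the pull-back to $R$ of the monomial valuation with weights $\delta_j$. It is centered at $R$, it is rational, and it agrees with $\nu$ on $F$.

The kernel $\mathfrak q$ of $T\to k[[s_1,\ldots,s_r]]$ contains the binomial relations among the images of the $t_i$. These define a toric variety of dimension $r$, so $\dim T/\mathfrak q\leq r$. The ring $R/\SU(v)$ is universally catenary. The domain $T/\mathfrak q$ dominates it, is essentially of finite type over it, and has the same residue field. By the dimension formula, $\dim R/\SU(v)\leq\dim T/\mathfrak q\leq r$. Since $v$ has rational rank $r$, the result follows from \eqref{abh}.
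\end{proof}

The valuations of Theorem \ref{main} have rank one, but that theorem concerns a fixed ring. Theorem \ref{blowups} covers all local blow-ups, but its valuation has rank two. Neither of them decides the following variant of the conjecture.

\begin{Que}
If $\nu$ has rank one, do \textbf{(T1)}, \textbf{(T2)} and \textbf{(T3)} hold after a suitable local blow-up and completion?
\end{Que}

\end{document}
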